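\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title{\vspace{-0.8cm}A short proof for clique saturation in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}[THM]{Claim}
\newtheorem*{OBS}{Observation}

\newcommand{\Prb}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\subs}{\subseteq}
\newcommand{\Bin}{\mathit{Bin}}
\newcommand{\sat}{\mathit{sat}}
\newcommand{\loga}{\log_{\alpha}}

\begin{document}
\maketitle

\begin{abstract}
A subgraph of a graph $G$ is $K_s$-saturated in $G$ if it is maximal among the subgraphs with no clique on $s$ vertices. Kor\'andi and Sudakov proved that for fixed $s\ge 3$ and $0<p<1$, the smallest such subgraph of $G(n,p)$ has $(1+o(1))n\log_{1/(1-p)}n$ edges with high probability. We give a short, self-contained proof of this theorem. The construction comes from a single stopping rule, and its analysis needs only the union bound and Markov's inequality. It also gives a smaller error term.
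\end{abstract}

\section{Introduction}

Given graphs $F$ and $G$, a spanning subgraph $H\subs G$ is called $F$-saturated in $G$ if it has no copy of $F$, but gains one whenever a further edge of $G$ is added. The saturation number $\sat(G,F)$ is the least number of edges that such a subgraph can have. Its study goes back to Zykov \cite{Z49} and to Erd\H{o}s, Hajnal and Moon \cite{EHM64}, who found that $\sat(K_n,K_s)=(s-2)n-\binom{s-1}{2}$.

Kor\'andi and Sudakov \cite{KS17} took the host graph to be the random graph $G(n,p)$ with constant $p$. They showed that $\sat(G(n,p),K_s)=(1+o(1))n\log_{1/(1-p)}n$ with high probability, for every fixed $s\ge 3$. Most of the work lies in the upper bound, where their construction has three stages. The first joins a set of $\Theta(\log n)$ vertices to the rest of the graph. This leaves an exceptional set of vertices with too few neighbors, which a second stage takes care of. The second stage creates a new defect, which is repaired by a third. Each stage invokes a Ramsey-type theorem of Krivelevich \cite{K95}, and the last one also needs a bound on the chromatic number of a random graph. Diskin, Hoshen and Zhukovskii \cite{DHZ} extended the result to other graphs $F$, and Diskin, Hoshen, Kor\'andi, Sudakov and Zhukovskii \cite{DHKSZ} extended it to hypergraphs. Both papers build on the same construction.

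\medskip
Our starting point is that exceptional vertices need not arise at all. We let every vertex go through one common list, collecting its neighbors, and stop as soon as it has slightly more than $\log_{1/(1-p)}n$ of them. An unlucky vertex simply stops later. This leads to a one-stage construction, and to the following quantitative form of the theorem of Kor\'andi and Sudakov.

\begin{THM} \label{thm:main}
Fix $p\in(0,1)$ and an integer $s\ge 3$. With high probability,
\[ \sat(G(n,p),K_s)=n\log_{\frac{1}{1-p}} n+O\left(n(\log n)^{1-\frac{1}{9s}}\right). \]
\end{THM}

The stopping rule is the new ingredient. Several others come from \cite{KS17}: passing to a maximal supergraph at the end, using a $K_{s-1}$-free graph whose large vertex subsets all contain $K_{s-2}$, and attaching small auxiliary sets to independent sets. The lower bound in \cite{KS17} is already short, and we include essentially the same argument for completeness. None of the cited results is used in our proofs.

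\medskip
Section~\ref{sec:strongsat} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:last} a remark on the error term.

\textbf{Notation.} Throughout, $p$ and $s$ are fixed, $n$ is sufficiently large, $G=G(n,p)$ has vertex set $[n]$, and
\[ \alpha=\frac{1}{1-p},\qquad L=\loga n,\qquad r=s-2. \]
Thus $(1-p)^L=1/n$. Implicit constants may depend on $p$ and $s$. We write {\em whp} (with high probability) to mean with probability $1-o(1)$.

\section{Strong saturation} \label{sec:strongsat}

One crude tail estimate will serve for both halves of Theorem~\ref{thm:main}.

\begin{CLAIM} \label{lem:tail}
If $0<\rho<1$ and $0<y<m$, then $\Prb[\Bin(m,\rho)\le y]\le m^y(1-\rho)^{m-y}$.
\end{CLAIM}
\begin{proof}
If at most $y$ of the $m$ trials succeed, then all trials outside some set of size $\lfloor y\rfloor$ fail. There are at most $m^y$ such sets.
\end{proof}

\subsection{Lower bound}

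Following \cite{KS17}, we show that each vertex of low degree in a saturated graph needs about $L$ neighbors of high degree. Put $\ell=L-6\loga L$.

\begin{THM} \label{thm:lower}
Whp every $K_s$-saturated subgraph $H$ of $G$ has at least $nL-O(n\log L)$ edges.
\end{THM}
\begin{proof}
Call a vertex {\em heavy} if its degree in $H$ exceeds $L^2$, and {\em light} otherwise. We may assume that $H$ has at most $nL$ edges, so at most $2n/L$ vertices are heavy.

Let $v$ be light, and let $Q$ be the set of its heavy neighbors in $H$. As $H$ is saturated and $s\ge 3$, every $G$-neighbor of $v$ is the end of a path in $H$ of length one or two starting at $v$. At most $L^4$ of these paths take their first step to a light vertex. Hence all but at most $L^4$ of the $G$-neighbors of $v$ lie in $Q$ or have a neighbor in $Q$. By Claim~\ref{lem:dominate} below, whp this forces $|Q|>\ell$, for all $H$ and $v$ at once. So $H$ has at least $(n-2n/L)\ell=nL-O(n\log L)$ edges between light and heavy vertices.
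\end{proof}

\begin{CLAIM} \label{lem:dominate}
Whp, for every vertex $v$ of $G$ and every set $Q$ of at most $\ell$ other vertices, more than $L^4$ neighbors of $v$ lie outside $Q$ and have no neighbor in $Q$.
\end{CLAIM}
\begin{proof}
For given $v$ and $Q$, the number of such vertices has distribution $\Bin(n-1-|Q|,\rho)$, where $\rho=p(1-p)^{|Q|}\ge pL^6/n$. By Claim~\ref{lem:tail}, it is at most $L^4$ with probability at most $n^{L^4}e^{-\rho n/2}=e^{-\Omega(L^6)}$. Now sum over the at most $n^{L+1}=e^{O(L^2)}$ choices of $v$ and $Q$.
\end{proof}

\subsection{Upper bound}

A graph $H$ {\em completes} a pair of vertices if their common neighborhood in $H$ contains a copy of $K_r$. As in \cite{KS17}, we only have to complete most of the missing edges.

\begin{OBS}
Every $K_s$-free graph $H\subs G$ extends to a graph $H'$ that is $K_s$-saturated in $G$, and no edge of $H'$ is completed by $H$.
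\end{OBS}

Here is the idea for triangles. Fix disjoint blocks of vertices $A_1,\dots,A_k$. Each outside vertex keeps its edges to $A_1,A_2,\dots$ until it has collected about $L$ neighbors. If $v$ stops no later than $u$, then $u$ keeps {\em all} its edges to the vertices collected by $v$. The probability that $G$ has no such edge is about $(1-p)^L=1/n$, so nearly all outside pairs are completed.

This leaves the edges from $v$ to the blocks that it did not reach. For these, we join each block $A_i$ to a much smaller set $W_i$, and let $v$ keep its edges to $W_i$ whenever it does not reach $A_i$. That costs little and completes most pairs between $v$ and $A_i$. It creates no triangle, because no vertex uses both $A_i$ and $W_i$. For larger $s$ the rule is the same, with copies of $K_r$ in the role of common neighbors.

\medskip
We now fix the sets. Let $c=p^{s^2}$ and
\[ t=\ceil{L^{1/(9s)}},\qquad k=\ceil{L/t^2},\qquad N=kt^3,\qquad d=\ceil{L}+kt, \]
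so that $kt\sim L/t$, $N\sim tL$ and $d\sim L$. Before looking at $G$, choose disjoint sets $A_1,\dots,A_k$, $W_1,\dots,W_k\subs[n]$, where each {\em block} $A_i$ has $t^3$ vertices, and each $W_i$ consists of $t$ disjoint $r$-sets called {\em cells}. Let $A=\bigcup A_i$ and $W=\bigcup W_i$, and let $B$ be the set of remaining vertices. Thus $|A|=N$ and $|W|=rkt=O(L/t)$.

On $A$ we place a graph of the kind first constructed by Erd\H{o}s and Rogers \cite{ER62}. We obtain it by deleting short cycles from a random hypergraph, a classical method of Erd\H{o}s and Hajnal \cite{EH66}. See \cite{NR76}, and especially \cite[Theorem 2.1]{DHKZ}, for closely related constructions.

\begin{LEMMA} \label{lem:core}
Whp $G$ has a $K_{r+1}$-free subgraph $J$ with vertex set $A$ in which every block is independent and every set of $k$ vertices contains a $K_r$.
\end{LEMMA}
\begin{proof}
For $r=1$ the empty graph will do, so let $r\ge2$. Put $M=t^{3r+1}N$, and choose uniformly random $r$-sets $R_1,\dots,R_M\subs A$, independently of each other and of $G$. Discard $R_i$ if two of its vertices lie in the same block, or are joined by a path of length at most two in the union of the complete graphs on all the $R_j$ with $j\ne i$. Let $J$ consist of the edges inside those surviving sets that are cliques in $G$.

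The blocks are clearly independent in $J$. If an edge $xy$ of $J$ comes from $R_i$, then every common neighbor $z$ of $x$ and $y$ in $J$ lies in $R_i$, as otherwise the path $xzy$ would have made us discard $R_i$. So $J$ is $K_{r+1}$-free.

A given pair of vertices lies in $R_j$ with probability $O(N^{-2})$. Hence $R_i$ is discarded with probability
\[ O\left(\frac{t^3}{N}+\frac{M}{N^2}+N\cdot\frac{M^2}{N^4}\right)=O\left(\frac{M^2}{N^3}\right), \]
where the three terms account for a common block, a path inside one other set, and a path using two other sets. The expected number of discarded sets is therefore $O(M^3/N^3)=O(t^{9r+3})=o(N)$. By Markov's inequality, the event $\mathcal E$ that at most $N$ sets are discarded holds whp.

Fix a $k$-set $S\subs A$. The number $X$ of indices $i$ with $R_i\subs S$ has distribution $\Bin(M,\sigma)$, where $\sigma=\binom kr/\binom Nr\sim t^{-3r}$. On $\mathcal E$, at least $X-N$ of these sets survive. No two surviving sets share a pair of vertices, so given $R_1,\dots,R_M$, they are cliques in $G$ independently, each with probability at least $c$. Consequently,
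\[ \Prb[\mathcal E\text{ holds and $J$ has no $K_r$ in $S$}]\le \Exp\left[(1-c)^{X-N}\right]=\frac{(1-c\sigma)^M}{(1-c)^{N}}=e^{-\Omega(tN)}. \]
A union bound over the at most $2^N$ choices of $S$ proves the lemma.
\end{proof}

Together with Theorem~\ref{thm:lower}, the next statement gives Theorem~\ref{thm:main}.

\begin{THM} \label{thm:upper}
Whp $\sat(G,K_s)\le nL+O(nL/t)$.
\end{THM}
\begin{proof}
For $v\in B$, let $\tau(v)$ be the least $j$ such that $v$ has at least $d$ neighbors in $A_1\cup\dots\cup A_j$ in the graph $G$, with $\tau(v)=k$ if there is no such $j$. Let $D_v$ be the set of its neighbors in $A_1\cup\dots\cup A_{\tau(v)}$. Then $|D_v|\le d+t^3$, and $D_v$ depends only on the edges between $v$ and $A$. Take $J$ from Lemma~\ref{lem:core}, and let $H$ consist of $J$ and the following edges of $G$:
\begin{itemize}
 \item for each $i$, those inside a cell of $W_i$ and those between $W_i$ and $A_i$;
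 \item for each $v\in B$, those from $v$ to $A_i$ for $i\le\tau(v)$, and those from $v$ to $W_i$ for $i>\tau(v)$.
\end{itemize}

The graph $H$ is $K_s$-free. Indeed, a clique avoiding $W$ has at most $r$ vertices in $A$ and at most one in $B$. A clique meeting a cell $R\subs W_i$ has all its vertices outside $R$ in the set $A_i\cup\{v\in B:\tau(v)<i\}$, which is independent in $H$. In both cases the clique has at most $r+1=s-1$ vertices.

\medskip
Next we identify the pairs that $H$ might fail to complete. We call them {\em bad}. Their definition will not involve $J$, so the probabilities below are not conditioned on its existence.

A pair $\{u,v\}\subs B$ is bad if $u$ has fewer than $k$ $G$-neighbors in $D_v$, or $v$ has fewer than $k$ $G$-neighbors in $D_u$. Suppose the pair is not bad, and say $\tau(v)\le\tau(u)$. Then $H$ contains all edges of $G$ from $u$ to $D_v$, so $u$ and $v$ have at least $k$ common $H$-neighbors in $A$. These contain a $K_r$ of $J$, so $H$ completes the pair.

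For $u$ to have fewer than $k$ neighbors in $D_v$, either $v$ must have fewer than $d$ neighbors in all of $A$, or $|D_v|\ge d$ and $u$ must be adjacent to fewer than $k$ of the first $d$ vertices of $D_v$. The edges from $u$ to $A$ are independent of $D_v$, so by Claim~\ref{lem:tail} this has probability at most
\[ N^d(1-p)^{N-d}+d^k(1-p)^{d-k}=(1-p)^{N-O(L\log L)}+(1-p)^{L+kt-O(k\log L)}\le\frac2n . \]
Here both exponents exceed $L$ because $\log L=o(t)$. Thus each pair in $B$ is bad with probability at most $4/n$.

A pair $\{a,v\}$ with $a\in A_i$ and $v\in B$ is bad if there is no cell $R\subs W_i$ such that both $R\cup\{a\}$ and $R\cup\{v\}$ are cliques in $G$. If $av$ is an edge of $G$ missing from $H$, then $i>\tau(v)$, so any two such cliques also lie in $H$. Hence $H$ completes $av$ unless it is bad. The $t$ cells work independently, each with probability $p^{\binom r2+2r}\ge c$, so the pair is bad with probability at most $(1-c)^t$.

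Altogether, the expected number of bad pairs is at most $2n+nN(1-c)^t=O(n)$. By Markov's inequality, whp there are at most $nL/t$ of them.

\medskip
Finally, extend $H$ to a $K_s$-saturated graph $H'$ in $G$. By the Observation, every edge of $H'$ is an edge of $H$ between $A$ and $B$, or is bad, or touches $W$, or lies inside $A$. So the number of edges in $H'$ is at most
\[ n(d+t^3)+\frac{nL}{t}+n|W|+N^2=nL+O\left(\frac{nL}{t}\right). \qedhere \]
\end{proof}

\section{Concluding remarks} \label{sec:last}

The relative error in Theorem~\ref{thm:upper} is a negative power of $\log n$, whereas the construction in \cite{KS17} gives a negative power of $\log\log n$. We chose the exponent $1/(9s)$ for convenience and made no attempt to optimize it. Even so, the upper bound is much further from $n\log_{1/(1-p)}n$ than the lower bound of Theorem~\ref{thm:lower}, whose error is $O(n\log\log n)$. It would be interesting to find the order of the second term of $\sat(G(n,p),K_s)$, and to decide whether it depends on $s$.

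\end{document}
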